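\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Open Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cnt}{\mathsf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ntr}{\overline{tr}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Smoothed analysis of the condition number\\ with a nearly logarithmic number of random bits}
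\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaussian noise of norm $\sigma$ raises the smallest singular value of any $n\times n$ matrix to order $\sigma/n$. We obtain the same effect from $O(\log n\,(\log\log n)^4)$ random bits. For each fixed $\delta>0$, we use a seed of this length to construct an explicit random matrix $E$ with $\|E\|\le1$ such that
\[
\p\big(s_n(M+\sigma E)<\eps\sigma/n\big)\le C\eps+\delta
\]
for every real matrix $M$ and all $\sigma,\eps>0$, where $C$ is an absolute constant. Multiplying a vector by $E$ takes $O(n\log\log n)$ operations. The best previous construction used $O(n\log n)$ bits and gave a singular value of order $\sigma^3/n$. The scale $\sigma/n$ is optimal, and the seed length is optimal up to the factor $(\log\log n)^4$. The matrix $E$ is a nested sum of low-rank perturbations. As an application, we determine, up to the same factor, the number of random bits needed to solve a linear system to constant backward error with logarithmically many matrix-vector products.
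\end{abstract}

\section{Introduction}

Smoothed analysis, introduced by Spielman and Teng \cite{ST}, studies an algorithm on a small random perturbation of a worst-case input. In numerical linear algebra the perturbation is often added on purpose. One accepts a small backward error and in exchange gets to work with a well-conditioned matrix.

Write $s_1(M)\ge\dots\ge s_n(M)$ for the singular values of an $n\times n$ matrix $M$, so that its condition number is $s_1(M)/s_n(M)$. A perturbation of small norm barely affects $s_1$, and the question is how far it lifts $s_n$. Sankar, Spielman and Teng answered this for Gaussian noise.

\begin{theorem}[\cite{SST}]\label{thm:SST}
Let $G$ be an $n\times n$ matrix with i.i.d.\ $\mathcal N(0,1)$ entries. For every real $n\times n$ matrix $M$ and all $\sigma,\eps>0$,
\[
\p\big(s_n(M+\sigma G/\sqrt n)\le\eps\sigma/n\big)\le C\eps .
\]
\end{theorem}

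Since $G/\sqrt n$ has norm about $2$, noise of size $\sigma\le1$ gives any matrix of norm one a condition number $O(n/\sigma)$.

\subsection{Motivation for pseudorandom noise}

An algorithm that relies on Theorem~\ref{thm:SST} has to generate $n^2$ random numbers, keep them in memory, and read all of them in each matrix-vector product. For a sparse or implicitly given $M$, the noise then costs far more than the input.

Shah and Silwal \cite{SS} asked whether good conditioning can be had with less randomness and less space. They showed that a matrix of rank $n-k$ is repaired by a perturbation $UV^T$ with Gaussian $U,V\in\R^{n\times k}$. This saves resources when $k$ is small, but the bound necessarily deteriorates with $s_{n-k}(M)$, so it does not cover all inputs.

For arbitrary inputs, the best known result is due to Chenakkod, Derezi\'nski, Dong and Rudelson \cite{CDDR}, who asked explicitly how many random bits are needed. With $O(\delta^{-2}n\log n)$ bits they obtain $s_n(M+\sigma E)\ge c\sigma^3\delta^2/n$ with probability $1-\delta$, for $\|M\|=1$ and $\sigma<1$. Their matrix $E$ has a dense component, and their theorem does not provide fast multiplication.

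\subsection{Our results}

We reduce the number of random bits exponentially, recover the Gaussian dependence on $\sigma$, and make multiplication nearly linear.

\begin{theorem}[Theorem~\ref{thm:main} simplified]\label{thm:simple}
Fix $\delta>0$. For every $n$ there is an explicit random $n\times n$ matrix $E$ with $\|E\|\le1$ that is generated from $O(\log n\,(\log\log n)^4)$ random bits, can be applied to a vector in $O(n\log\log n)$ operations, and satisfies
\[
\p\big(s_n(M+\sigma E)<\eps\sigma/n\big)\le C\eps+\delta
\]
for every real $n\times n$ matrix $M$ and all $\sigma,\eps>0$. The constant $C$ is absolute.
\end{theorem}

The distribution of $E$ depends only on $n$ and $\delta$, and nothing is assumed about the rank or the norm of $M$. At least $\log_2 n-O(1)$ bits are needed merely to make $M+\sigma E$ invertible, and the scale $\sigma/n$ cannot be improved (Remarks~\ref{rmk:bits} and~\ref{rmk:scale}).

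Section~\ref{sec:apps} contains two applications. The first is a version of the low-rank theorem of \cite{SS} whose seed is nearly logarithmic for every $k$. The second concerns linear systems, where the previous bound was $O(n\log n)$ bits \cite{CDDR}.

\begin{theorem}[Theorem~\ref{thm:systems} simplified]
To solve every $n\times n$ linear system to a fixed backward error $\eps\le1/2$, with probability $0.9$ and with $O(\log n)$ matrix-vector products, $O(\log n\,(\log\log n)^4)$ random bits are sufficient and $\Omega(\log n)$ are necessary.
\end{theorem}

\subsection{Previous techniques and our approach}

The usual proofs bound the distance from one row to the span of the others. Often they also take a union bound over a net of nearly sparse vectors \cite{TV08,SSZ,CDDR}. Neither tool is suited to a short seed. The other rows may determine the whole seed, and no event of positive probability is exponentially rare.

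We instead control the number of small singular values, one scale at a time. Rescale so that the noise has norm of order $n$. The goal is then $s_n\gtrsim1$. Informally, call a matrix \emph{regular down to $r$} if it has at most about $\eta$ singular values below $\eta$, for every $\eta\ge r$. Every $n\times n$ matrix is regular down to $n$. The proof has four parts.

\begin{enumerate}
\item Gaussian noise with entries of variance $t$ extends regularity from $r$ to $r-t$, with almost no loss in the constant. When $t$ is somewhat smaller than $r$, this depends only on low moments of the noise. In dimension $N$, these moments can be imitated using a number of bits that depends essentially on $N/r$ alone (Section~\ref{sec:step}).

\item When $N/r$ is large, we use a low-rank perturbation $S_1^TZS_2$, where $S_1,S_2$ are sparse sketches. The smaller matrix $B=(S_2A^{-1}S_1^T)^{-1}$ inherits the regularity of $A$, and whatever regularity $B+Z$ gains passes back to $A+S_1^TZS_2$ (Section~\ref{sec:compress}). The matrix $B$ appears only in the analysis.

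\item Once $r$ is tiny, a perturbation of rank $O(r)$ with a Gaussian core deals with the remaining singular values (Section~\ref{sec:last}).

\item To get from $r$ to $r/q$, we sketch to dimension $q^{16}r$ using about $\log q$ bits, and then make $16$ recursive calls with parameter $q^{1/16}$. There are $O(\log\log n)$ levels, each costing about $\log n$ bits (Section~\ref{sec:recursion}).
\end{enumerate}

\subsection{Why would so few perturbations be enough?}

For invertibility a short list of perturbations certainly suffices, since $M+tI$ is singular for at most $n$ values of $t$. This argument gives no useful conditioning. If $M$ is a nilpotent Jordan block, then $s_n(M+tI)\le|t|^n$.

A better reason for optimism is the following heuristic. If $M$ has $r$ tiny singular values, the noise acts on them through an $r\times r$ block. Lifting all $r$ at once is delicate, but lifting a constant fraction only requires control of a few moments of that block. So about $\log n$ cheap rounds should remove them all. Done naively, each round loses a constant factor and uses $\log n$ bits, for a condition number $n^{O(1)}$ and a seed of length $\log^2n$. Part~1 above removes the first loss, and Parts~2 and~4 remove the second.

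\subsection{Related works}

\paragraph{Sparse noise.} Tao and Vu \cite{TV08} obtain a polynomial condition number by perturbing $n^{1+\theta}$ entries. Shah, Srivastava and Zeng \cite{SSZ} obtain a quasi-polynomial one with $O(n\log^6n)$ entries, and they also control the eigenvectors. Derandomizing such perturbations is raised as a problem in \cite{Simons}.

\paragraph{Other works.} Several of our ingredients have earlier sources. Following a resolvent along the characteristics of the Burgers equation is a known way to prove local laws \cite{HL,vSW}. Pauli matrices indexed by small-bias sets are due to Ambainis and Smith \cite{AS}, and sums of independent Pauli matrices are compared with Gaussian matrices in \cite{CDBBT}. Our sketch is a variant of CountSketch with its second-moment analysis \cite{CW,NN}. Studying small singular values through a compression of the inverse goes back to Tao and Vu \cite{TV10}. In pseudorandomness, summing independent pieces of bounded independence appears in \cite{Kane}, and gradual dimension reduction appears in \cite{KMN}. Wang, Lau and Zhou \cite{WLZ} derandomize matrix concentration inequalities from free probability by algorithms that inspect their input, whereas our perturbation is chosen without seeing $M$.

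\subsection{Notation}

The letters $C,c$ denote positive absolute constants that may change from line to line, and $\log x$ means $\max(1,\ln x)$. From here on, constants in $O(\cdot)$ are absolute. We write $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, $\ntr$ for the trace divided by the dimension, and $G$ for a square matrix with i.i.d.\ $\mathcal N(0,1)$ entries. The symmetric matrix
\[
\widehat A=\begin{bmatrix}0&A\\A^T&0\end{bmatrix}
\]
has eigenvalues $\pm s_i(A)$. Let $\cnt_A(s)$ be the number of singular values of $A$ that are at most $s$, and let $\rk_s(A)$ be the number that exceed $s$. We use freely that
\[
\rk_{s+t}(A+B)\le\rk_sA+\rk_tB,\qquad \rk_{st}(AB)\le\rk_sA+\rk_tB,\qquad \rk_sA\le\|A\|_F^2/s^2 .
\]
The \emph{cost} of a matrix is the number of real arithmetic operations needed to apply it or its transpose to a vector. The signed permutations and scalar coefficients that occur are explicit functions of the parameters and the seed.

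\section{Preliminaries}

We use the following standard facts about Gaussians: Wick's formula; the bound $\p(\|G\|>2\sqrt N+u)\le e^{-u^2/2}$ in dimension $N$; the Poincar\'e inequality $\Var h(G)\le\E\|\nabla h(G)\|_F^2$; and the consequence $\|h\|_{L^2}\le3^d\|h\|_{L^1}$ of hypercontractivity for polynomials $h$ of degree $d$. We also quote two results.

\begin{lemma}[Matrix deviation inequality \cite{LMPV}]\label{lem:deviation}
Let $\Omega$ be an $N\times p$ matrix of independent uniform signs, and let $Y$ be a fixed matrix with $N$ rows. With probability at least $1-2e^{-u^2}$,
\[
\sup_{\|x\|\le1}\Big|\,\|\Omega^TYx\|-\sqrt p\,\|Yx\|\,\Big|\le C\big(\|Y\|_F+u\|Y\|\big).
\]
\end{lemma}

\begin{lemma}[Small-bias vectors \cite{NaorNaor,AGHP}]\label{lem:bias}
From $O(\log(m/\lambda))$ random bits one can explicitly generate $u\in\F_2^m$ that is $\lambda$-biased, meaning that $|\E(-1)^{a\cdot u}|\le\lambda$ for all $a\ne0$.
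\end{lemma}

Evaluating a random polynomial over a binary field gives $D$ uniform $w$-bit strings that are $k$-wise independent, using $O(k(w+\log D))$ bits.

\subsection{The density of small singular values}

For an $N\times N$ matrix $A$, define
\[
\Phi_A(\eta)=\sum_{i=1}^N\frac{\eta}{s_i(A)^2+\eta^2},\qquad d_r(A)=\sup_{\eta\ge r}\Phi_A(\eta).
\]

\begin{lemma}\label{lem:density}
\begin{enumerate}[(a)]
\item $\cnt_A(\eta)\le2\eta\,\Phi_A(\eta)$ and $\Phi_A(\eta)\le N/\eta$. In particular $d_N(A)\le1$.
\item Multiplying or dividing $\eta$ by $\theta\ge1$ changes $\Phi_A(\eta)$ by a factor of at most $\theta$. Hence if $\phi\ge1$ and $\Phi_A\le\phi$ at all the points $r(1+\beta)^j\le N$, $j\ge0$, then $d_r(A)\le(1+\beta)\phi$.
\item If $\rk_{\beta\eta}(F)\le m$, then $\Phi_{A+F}(\eta)\le(1+\beta)^2\Phi_A(\eta)+m/\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) hold term by term. For (c), Weyl's inequality gives $s_{i+m}(A)\le s_i(A+F)+\beta\eta$, so $s_{i+m}(A)^2+\eta^2\le(1+\beta)^2(s_i(A+F)^2+\eta^2)$ for $i\le N-m$. Each of the remaining $m$ terms is at most $1/\eta$.
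\end{proof}

\subsection{Pseudorandom Pauli matrices}

Let $N=2^m$, and index the coordinates of $\R^N$ by $\F_2^m$. The Pauli matrices are the signed permutations
\[
\Gamma_{u,v}\,e_x=(-1)^{v\cdot x}e_{x+u},\qquad u,v\in\F_2^m .
\]
They form an orthonormal basis for the inner product $\ntr(Y^TY')$. A \emph{$\lambda$-Pauli matrix} is $\Gamma=\pm\Gamma_{u,v}$, where the sign is uniform, $u$ and $v$ are $(\lambda/2)$-biased, and the three are independent. It uses $O(\log(1/\lambda)+\log\log N)$ bits. If $u,v$ are uniform, we call $\Gamma$ a \emph{uniform} Pauli matrix. By orthonormality, its entries then have the same covariances as those of $G/\sqrt N$.

A \emph{word of degree $j$} in a matrix $X$ is an expression $\ntr(X_1Y_1\cdots X_jY_j)$, where each $X_i$ is $X$ or $X^T$, and the $Y_i$ are fixed complex matrices of norm at most one.

\begin{lemma}\label{lem:pauli}
Let $F$ be a word of degree two, or a product of two words of degree one. The expectations of $F$ at a $\lambda$-Pauli matrix and at a uniform Pauli matrix differ by at most $\lambda$.
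\end{lemma}

\begin{proof}
We have $\Gamma_{u,v}^T=(-1)^{u\cdot v}\Gamma_{u,v}$ and $\Gamma_{u,v}\Gamma_{a,b}\Gamma_{u,v}^T=(-1)^{v\cdot a+u\cdot b}\Gamma_{a,b}$. So at $X=\pm\Gamma_{u,v}$, the map $Y\mapsto X_1YX_2$ is diagonal in the Pauli basis. Its eigenvalues are $(-1)^{g(u,v)}$, with $g$ affine in each variable separately. Replacing $u$ and then $v$ by a uniform vector changes the mean of each eigenvalue by at most $\lambda$. The first case follows by Cauchy--Schwarz.

For the second case, Fourier inversion shows that each value of $(u,v)$ has probability within $\lambda$ of $N^{-2}$. Also $\sum_{u,v}|\ntr(\Gamma_{u,v}Y_1)|\,|\ntr(\Gamma_{u,v}Y_2)|\le1$.
\end{proof}

\begin{lemma}\label{lem:moments}
Let $X=\sum_ac_a\Gamma_a$, where the $\Gamma_a$ are $k$-wise independent $\lambda$-Pauli matrices, $\sum_ac_a^2=1$ and $\max_ac_a^2\le\lambda$. Let $F$ be a word or a product of two words, of total degree $j\le k$. Then
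\[
|\E F(X)-\E F(G/\sqrt N)|\le k^{O(k)}\lambda .
\]
\end{lemma}

\begin{proof}
Expand $F(X)$ over tuples $(a_1,\dots,a_j)$, with weights $c_{a_1}\cdots c_{a_j}$. Each term has modulus at most one. Because of the random signs, a tuple contributes to the mean only if every index occurs in it an even number of times.

For a pairing $\pi$ of the $j$ positions, let $F_\pi$ be the mean of $F$ when each pair receives its own independent $\lambda$-Pauli matrix. The tuples that are constant on the pairs of $\pi$ have total weight one. Those among them in which two pairs share an index have weight at most $j^2\lambda$. Hence $\E F(X)$ is within $k^{O(k)}\lambda$ of $\sum_\pi F_\pi$.

In each $F_\pi$, replace the matrices one at a time by uniform Pauli matrices. By Lemma~\ref{lem:pauli}, each replacement changes the mean by at most $\lambda$. The resulting sum is Wick's formula for $\E F(G/\sqrt N)$.
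\end{proof}

\subsection{Sketches}

Let $N'<N$ be powers of two and let $0<\mu\le N'$. An $N'\times N$ \emph{sketch of tolerance $\mu$} is a matrix
\[
S=\begin{bmatrix}\Gamma_1&\cdots&\Gamma_{N/N'}\end{bmatrix}
\]
whose blocks are $4$-wise independent $\lambda$-Pauli matrices of size $N'$, with $\lambda=(\mu/2N)^2$. It has cost $O(N)$, uses $O(\log(N/\mu)+\log\log N)$ bits, and satisfies $SS^T=(N/N')I$.

\begin{lemma}\label{lem:sketch}
Let $\Delta=S^TS-I$. For every fixed $W$ with $0\preceq W\preceq I$,
\begin{enumerate}[(a)]
\item $\E\|W^{1/2}\Delta W^{1/2}\|_F^2\le2(\tr W)^2/N'+\mu$,
\item $\E(\tr W\Delta)^2\le2\tr W/N'+\mu^2$,
\item $\E\|SWS^T-(\tr W/N')I\|_F^2\le2\tr W+\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diagonal blocks of $\Delta$ vanish and the others are $\Gamma_a^T\Gamma_b$, so $\E\Delta=0$. Expand $\tr(W\Delta W\Delta)$ and $(\tr W\Delta)^2$ in blocks. A term can have nonzero mean only if it contains two matrices $\Gamma_a,\Gamma_b$ twice each, and there are at most $2(N/N')^2$ such terms. By Lemma~\ref{lem:pauli}, passing to uniform Pauli matrices changes the two means by at most $4\lambda N^2/N'\le\mu$ and $4\lambda N^2=\mu^2$ respectively.

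For uniform Pauli matrices, the entries of $\Delta$ above the diagonal blocks are uncorrelated and have variance $1/N'$. Therefore
\[
\E\tr(W\Delta W\Delta)\le\frac{(\tr W)^2+\|W\|_F^2}{N'}+\mu,\qquad
\E(\tr W\Delta)^2\le\frac{2\|W\|_F^2}{N'}+\mu^2 .
\]
Since $\|W\|_F^2\le\min(\tr W,(\tr W)^2)$, this gives (a) and (b). It also gives (c), whose left side equals $\|W\|_F^2+\E\tr(W\Delta W\Delta)-(\tr W)^2/N'$.
\end{proof}

\section{Proof of the main theorem}

Here is the full statement, including the dependence on $\delta$.

\begin{theorem}\label{thm:main}
For every $n$ and every $0<\delta<1/2$ there is an explicit random real $n\times n$ matrix $E$ with the following properties.
\begin{enumerate}[(i)]
\item $\|E\|\le1$ for every seed.
\item $E$ is generated from $O(\log n\,(\log\log n)^4)+\delta^{-O(1)}$ random bits.
\item $E$ has cost $O(n\log\log n)+2^{O(\log^2(1/\delta))}\,n$.
\item For every real $n\times n$ matrix $M$ and all $\sigma,\eps>0$,
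\begin{equation}\label{eq:main}
\p\big(s_n(M+\sigma E)<\eps\sigma/n\big)\le C\eps+\delta .
\end{equation}
\end{enumerate}
\end{theorem}

The matrix $E$ is assembled from pieces of the following kind.

\begin{definition}
A random $N\times N$ matrix $Z$ with finitely many values is an \emph{$(r,r',\gamma)$-step} if, for every $\phi\in[1,2-\gamma]$ and every $N\times N$ matrix $A$ with $d_r(A)\le\phi$,
\[
\p\big(d_{r'}(A+Z)>\phi+\gamma\big)\le\gamma .
\]
\end{definition}

The condition is empty if $\gamma>1$. By conditioning, the sum of an $(r,r',\gamma)$-step and an independent $(r',r'',\gamma')$-step is an $(r,r'',\gamma+\gamma')$-step. We will also need to know that a step is not concentrated on any fixed small subspace.

\begin{definition}
Put $\theta=rq^6$. A random matrix $Z$ is \emph{$(r,q,w)$-diffuse} if, for all fixed $0\preceq W_1,W_2\preceq I$ of trace at most $\theta$,
\[
\E\,\rk_{w\theta}\big(W_1^{1/2}ZW_2^{1/2}\big)\le100\,rq^{-4}.
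\]
\end{definition}

\subsection{A single step}\label{sec:step}

We first analyze Gaussian noise.

\begin{lemma}\label{lem:gauss}
Let $\eta\ge1$, $0\le t\le\eta$ and $1\le\phi\le2$. If $d_{\eta+t}(A)\le\phi$, then
\[
\E\,\Phi_{A+\sqrt tG}(\eta)\le\phi+C/\eta,\qquad \Var\Phi_{A+\sqrt tG}(\eta)\le C/\eta^2 .
\]
\end{lemma}

\begin{proof}
View $\Phi=\Phi_A(y)$ as a function of the entries of $A$ and of $y>0$. Let $\nabla$ and $\nabla^2$ be the gradient and the Laplacian in the entries. Put $H=(A^TA+y^2)^{-1}$ and $\Psi=\frac12\ln\det(A^TA+y^2)$. Then $\partial_y\Psi=\Phi=y\tr H$ and $\nabla\Psi=AH$, so
\[
\nabla^2\Psi=N\tr H-\tr(AHA^T)\tr H-\|AH\|_F^2=\Phi^2-\sum_i\frac{s_i^2}{(s_i^2+y^2)^2}.
\]
Differentiating in $y$ gives $|\nabla^2\Phi-2\Phi\,\partial_y\Phi|\le\Phi/y^2$. From $y/(s^2+y^2)=\operatorname{Im}\,(s-\mathrm iy)^{-1}$ we also get
\[
\|\nabla\Phi\|_F^2\le\Phi/y^3,\qquad\|\nabla\partial_y\Phi\|_F^2\le4\Phi/y^5 .
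\]

Let $f(u,y)=\E\,\Phi_{A+\sqrt uG}(y)$. At the matrix $A+\sqrt uG$, the Poincar\'e inequality gives $\Var\Phi\le uf/y^3$ and $\Var\partial_y\Phi\le4uf/y^5$. The heat equation gives $\partial_uf=\frac12\E\nabla^2\Phi$. Hence, for $u\le t$ and $y\ge\eta$,
\[
|\partial_uf-f\,\partial_yf|\le\frac{2uf}{y^4}+\frac f{2y^2}\le\frac{3f}{\eta^2}.
\]
Solve $y'(u)=-f(u,y(u))$ backwards from $y(t)=\eta$. The solution exists on $[0,t]$ and stays above $\eta$, because $f$ is smooth and $0<f\le N/y$. The function $g(u)=f(u,y(u))$ satisfies $|g'|\le3g/\eta^2$.

If $g(t)>\phi e^{3/\eta}$, then $g>\phi\ge1$ on $[0,t]$. This forces $y(0)\ge\eta+t$, so $g(0)=\Phi_A(y(0))\le\phi$, a contradiction. Thus $f(t,\eta)\le\phi e^{3/\eta}$. The variance is at most $tf(t,\eta)/\eta^3\le C/\eta^2$.
\end{proof}

Next we replace the Gaussian by sums of Pauli matrices.

\begin{proposition}\label{prop:leaf}
Let $q\ge2$ and $N$ be powers of two. Suppose $1\le r'<r\le qr'$ and $r\le N\le q^{16}r$. There is an explicit random $N\times N$ matrix $Z$ such that
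\begin{enumerate}[(a)]
\item $Z$ is an $(r,r',\gamma)$-step with $\gamma=C(\log q)^3(1/q+1/\sqrt{r'})$;
\item $\|Z\|\le C\sqrt{rN}$ for every seed;
\item $Z$ is $(r,q,q^{-1/2})$-diffuse;
\item $Z$ uses $O(\log^5q+\log^3q\,\log\log N)$ bits and has cost $Nq^{O(\log q)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=21\log_2q$ and $\beta=1/q+1/\sqrt{r'}$. We may assume $k\le N$ and $\beta\le1$, since otherwise $\gamma>1$ and $Z=0$ works. Let $D=q^{C_1k}$ for a large integer constant $C_1$, and let $\lambda=1/D$. Define scales
\[
\rho_0=r,\qquad\rho_{j+1}=\max\Big(r',\ \rho_j-\frac{\rho_j}{10^4k}\Big),\qquad t_j=\rho_j-\rho_{j+1}.
\]
They reach $r'$ after $J=O(k^2)$ terms. For $0\le j<J$ let
\[
X_j=\sqrt{t_jN/D}\;\sum_{a=1}^D\Gamma_{j,a},
\]
where $\Gamma_{j,1},\dots,\Gamma_{j,D}$ are $4k$-wise independent $\lambda$-Pauli matrices, and different $j$ use independent seeds. We first show that $X_j$ is a $(\rho_j,\rho_{j+1},Ck\beta)$-step.

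\medskip\noindent\emph{Polynomial approximation.}
Fix $A$ with $d_{\rho_j}(A)\le\phi\le2$ and fix $\eta\in[\rho_{j+1},N]$. Write $t=t_j$. Since $\eta\ge\rho_j/2$, we have $\Phi_A(\eta)\le4$ and $t\le2\eta/(10^4k)$.

Let $K=(\widehat A-\mathrm i\eta)^{-1}$, so that $\tr K=2\mathrm i\,\Phi_A(\eta)$. For a real matrix $X$, the resolvent $K'=(\widehat A+\widehat X-\mathrm i\eta)^{-1}$ satisfies
\[
K'=\sum_{l<2k}(-K\widehat X)^lK+(K\widehat X)^kK'(\widehat XK)^k .
\]
As $\|K'\|\le1/\eta$ and $K=K^T$, we get $|\Phi_{A+X}(\eta)-T(X)|\le R(X)$ for the real polynomials
\[
T(X)=\frac12\operatorname{Im}\sum_{l<2k}\tr\big((-K\widehat X)^lK\big),\qquad R(X)=\frac1{2\eta}\|(\widehat XK)^k\|_F^2 .
\]

\medskip\noindent\emph{The remainder for Gaussian noise.}
Expand $\|(\widehat GK)^k\|_F^2$ in $N\times N$ blocks. This gives $4^k$ traces. In each, $2k$ factors $G$ or $G^T$ are separated by one block of $I$, one block of $KK^*$, and $2k-2$ blocks of $K$ or $K^*$.

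Apply Wick's formula. Each of the at most $(2k)^k$ pairings contributes a product of traces in which every separating block appears once, possibly transposed. By Euler's formula there are at most $k+1$ traces in the product. Consider one of them, and suppose it contains $l$ resolvents, counting $KK^*$ as two.
\begin{itemize}
\item If it contains the block of $I$, its modulus is at most $N\eta^{-l}$.
\item Otherwise, if $l\ge2$, its modulus is at most $\|K\|_F^2\,\eta^{2-l}\le8\eta\cdot\eta^{-l}$, because $\|K\|_F^2=2\Phi_A(\eta)/\eta$.
\item Otherwise it is the trace of a single block of $K$ or $K^*$. This occurs only when the two neighbours of that block are a $G$ and a $G^T$ paired with each other. The block is then a diagonal one, and its trace has modulus $\Phi_A(\eta)\le8\eta\cdot\eta^{-1}$.
\end{itemize}
There are $2k$ resolvents in total, so
\[
\E R(\sqrt tG)\le\frac1{2\eta}\,4^k(2k)^k\,t^kN(8\eta)^k\eta^{-2k}\le\frac N\eta\Big(\frac{64kt}\eta\Big)^k .
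\]
Now $N/\eta\le q^{17}$ and $9\cdot64kt/\eta\le1/2$. Hypercontractivity gives
\[
\|R(\sqrt tG)\|_{L^2}\le q^{17}2^{-k}=q^{-4}.
\]
Let $f=\E\,\Phi_{A+\sqrt tG}(\eta)$. Since $\eta+t\ge\rho_j$, Lemma~\ref{lem:gauss} yields $f\le\phi+C\beta^2$ and $\E(T(\sqrt tG)-f)^2\le C\beta^4$.

\medskip\noindent\emph{Transfer to $X_j$.}
As functions of $X/\sqrt{tN}$, both $R$ and $(T-f)^2$ are sums of $2^{O(k)}$ terms. Each term is a coefficient of size at most $q^{O(k)}$ times a product of at most two words, of total degree at most $4k$. If $C_1$ is large, Lemma~\ref{lem:moments} shows that their means at $X_j$ and at $\sqrt tG$ differ by at most $q^{-4}$. Hence $\E R(X_j)\le C\beta^4$ and $\E(T(X_j)-f)^2\le C\beta^4$. Markov's inequality gives
\[
\p\big(\Phi_{A+X_j}(\eta)>\phi+C\beta\big)\le C\beta^2 .
\]
A union bound over the $O(k/\beta)$ points of Lemma~\ref{lem:density}(b) shows that $X_j$ is a $(\rho_j,\rho_{j+1},Ck\beta)$-step. Therefore $X=\sum_jX_j$ is an $(r,r',Ck^3\beta)$-step.

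\medskip\noindent\emph{Truncation.}
Write $X=\sqrt{(r-r')N}\,Y$. The matrix $Y$ again satisfies the hypotheses of Lemma~\ref{lem:moments}, and $\|Y\|\le\sqrt{JD}$. Since $k\le N$,
\[
\E\ntr(Y^TY)^k\le\E\|G/\sqrt N\|^{2k}+1\le C_0^{2k}
\]
for a constant $C_0$. So $m=\rk_{2C_0}(Y)$ has mean at most $4^{-k}N\le rq^{-4}$.

By Jackson's theorem there is an explicit odd polynomial $h$ of degree $O(q^{10}\sqrt{JD})$ that is within $q^{-10}$ of $x\mapsto\max(-2C_0,\min(x,2C_0))$ on $[-\sqrt{JD},\sqrt{JD}]$. Define
\[
Z=\sqrt{(r-r')N}\;h(Y),
\]
where $h$ acts on singular values, so that $x^{2l+1}$ is read as $Y(Y^TY)^l$. Then (b) holds. Since $\sqrt{rN}\le rq^8$, we have
\begin{equation}\label{eq:clip}
\rk_{r/q^2}(Z-X)\le m .
\end{equation}
Here $r/q^2\le r'/q$, and $m\le r'/q$ with probability at least $1-q^{-2}$. Lemma~\ref{lem:density}(c) now gives (a).

For (c), let $W_1,W_2$ have trace at most $\theta=rq^6$. Wick's formula gives
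\[
\E\tr(W_1GW_2G^T)^2=\tr W_1^2\,(\tr W_2)^2+(\tr W_1)^2\tr W_2^2+\tr W_1^2\tr W_2^2\le3\theta^3 .
\]
By Lemma~\ref{lem:moments}, $\E\tr(W_1XW_2X^T)^2\le4r^2\theta^3$. This trace is the sum of the fourth powers of the singular values of $W_1^{1/2}XW_2^{1/2}$. So on average at most $64q^2r^2/\theta=64rq^{-4}$ of them exceed $q^{-1/2}\theta/2$. Together with \eqref{eq:clip}, this proves (c).

Finally, each of the $O(k^2)$ matrices $X_j$ uses $O(k(k^2+\log\log N))$ bits. A product with $Z$ consists of $\deg h$ products with $Y$ or $Y^T$, each of cost $O(JDN)$. This proves (d).
\end{proof}

\subsection{Low-rank steps}\label{sec:compress}

Proposition~\ref{prop:leaf} is cheap only if $N/r$ is small. We now show that a step in a small dimension gives a low-rank step in a large one. The core of the argument is deterministic.

Let $A$ be $N\times N$, let $S_1,S_2$ be $N'\times N$, and let $Z$ be $N'\times N'$. Assume that $A$ and $S_2A^{-1}S_1^T$ are invertible, and put
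\[
B=(S_2A^{-1}S_1^T)^{-1},\qquad A'=A+S_1^TZS_2,\qquad S=\diag(S_1,S_2).
\]
For $\tau>0$, with $|\widehat A|=(\widehat A^2)^{1/2}$, define
\begin{equation}\label{eq:WFD}
W=\tau(|\widehat A|+\tau)^{-1},\qquad F=\tau^{-1}W^{1/2}S^T\widehat ZSW^{1/2},\qquad D=W^{1/2}(S^TS-I)W^{1/2}.
\end{equation}
The matrix $W$ is block diagonal, and it is a soft projection onto the singular vectors of $A$ with singular values below $\tau$. On those vectors, $F$ measures the size of the perturbation and $D$ measures the distortion of the sketches.

\begin{lemma}\label{lem:transfer}
Let $0<\alpha\le1/100$ and $r'\le r\le\sqrt\alpha\,\tau$. Suppose that $\rk_\alpha F\le m$ and $\rk_\alpha D\le m$, and that $d_r(A)$ and $d_{r'}(B+Z)$ are both at most $\psi\le2$. Then
\[
d_{r'}(A')\le\psi+C\sqrt\alpha+4m/r' .
\]
\end{lemma}

\begin{proof}
Let $\nu(\cdot)$ be the number of nonpositive eigenvalues of a symmetric matrix. It is invariant under congruence and decreasing in the semidefinite order, and a perturbation of rank $m$ changes it by at most $m$. Put $J=\widehat A(|\widehat A|+\tau)^{-1}$, so that $|J|+W=I$. We claim that for $\xi>0$,
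\begin{equation}\label{eq:inertia}
N+\cnt_{A'}(\xi\tau)=\nu(J+F-\xi W),\qquad N+\cnt_{B+Z}(\xi\tau)=\nu(J+F-\xi W-\xi D).
\end{equation}
The two matrices on the right are congruent to $\widehat{A'}-\xi\tau$ and to $\widehat A+S^T(\widehat Z-\xi\tau)S$. This gives the first identity.

For the second, note that $S\widehat A^{-1}S^T=\widehat B^{-1}$. So every vector is uniquely $x=x_0+\widehat A^{-1}S^T\widehat Bz$ with $Sx_0=0$ and $z=Sx$. For any symmetric $\Xi$,
\[
x^T(\widehat A+S^T\Xi S)x=x_0^T\widehat Ax_0+z^T(\widehat B+\Xi)z .
\]
Taking $\Xi=0$ shows that the form in $x_0$ contributes $N-N'$ to $\nu$. Taking $\Xi=\widehat Z-\xi\tau$ proves the second identity.

Write $F$ as $F_0$ plus a matrix of rank at most $m$, with $F_0$ symmetric and $\|F_0\|\le\alpha$. Split $D$ in the same way. Then $\nu(J+F-\xi W)\le\nu(J-\alpha I-\xi W)+m$. The last matrix is a function of $\widehat A$, and reading off its eigenvalues gives
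\begin{equation}\label{eq:high}
\cnt_{A'}(s)\le\cnt_A\Big(\frac{s+\alpha\tau}{1-\alpha}\Big)+m\qquad(s>0).
\end{equation}

Next let $0<\xi\le1/4$ and $\xi'=(1+3\alpha)\xi$. Consider the path
\[
L(u)=J+F_0-\xi W-u\,\Theta,\qquad\Theta=(\xi'-\xi)W-\alpha\xi'I,\qquad0\le u\le1 .
\]
If $L(u)y=0$ for a unit vector $y$, then $\|Jy\|\le\alpha+\xi'+\alpha\xi'\le1/2$. Hence $y^TWy=1-y^T|J|y\ge1/2$, and
\[
y^T\Theta y\ge\alpha\xi\big(\tfrac32-1-3\alpha\big)>0 .
\]
The eigenvalues of $L(u)$ can be chosen analytic in $u$, and we have shown that each has negative derivative wherever it vanishes. So $\nu(L(0))\le\nu(L(1))$. Since $L(1)=J+F_0-\xi'W+\alpha\xi'I$, we obtain
\[
\nu(J+F-\xi W)\le\nu(L(0))+m\le\nu(L(1))+m\le\nu(J+F-\xi'W-\xi'D)+3m .
\]
By \eqref{eq:inertia}, this says that
\begin{equation}\label{eq:low}
\cnt_{A'}(s)\le\cnt_{B+Z}\big((1+3\alpha)s\big)+3m\qquad(0<s\le\tau/4).
\end{equation}

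It remains to bound $\Phi_{A'}(\eta)$. Inequality \eqref{eq:high} gives $(1-\alpha)s_{i+m}(A)\le s_i(A')+\alpha\tau$. So for $\eta\ge\sqrt\alpha\,\tau$, the proof of Lemma~\ref{lem:density}(c) gives
\begin{equation}\label{eq:largeeta}
\Phi_{A'}(\eta)\le\Big(\frac{1+\sqrt\alpha}{1-\alpha}\Big)^2\Phi_A(\eta)+\frac m\eta\le\psi+C\sqrt\alpha+\frac m\eta .
\end{equation}
Now let $r'\le\eta\le\sqrt\alpha\,\tau$. By \eqref{eq:low}, the singular values of $A'$ that are at most $\tau/4$ contribute at most $(1+3\alpha)^2\Phi_{B+Z}(\eta)+3m/\eta$. For $s>\tau/4$ we have $\eta/(s^2+\eta^2)\le17\sqrt\alpha\,\tau/(s^2+\tau^2)$. So the other singular values contribute at most $17\sqrt\alpha\,\Phi_{A'}(\tau)$, which is at most $C\sqrt\alpha+m/r'$ by \eqref{eq:largeeta}.
\end{proof}

\begin{proposition}\label{prop:compress}
Let $q,r,N$ be powers of two with $N'=q^{16}r<N$, and let $\max(1,r/q)\le r'\le r$. Put $\Lambda=4\log(N/r)+1$. Suppose that $w\ge q^{-1/2}$ and $2w\Lambda\le\alpha\le1/100$.

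Let $Z$ be an $N'\times N'$ matrix that is an $(r,r',\gamma)$-step and is $(r,q,w)$-diffuse. Let $S_1,S_2$ be $N'\times N$ sketches of tolerance $\mu=rq^{-4}$, with $S_1,S_2,Z$ independent. Then $S_1^TZS_2$ is an $(r,r',\gamma+C\sqrt\alpha)$-step.
\end{proposition}

\begin{proof}
The hypotheses imply $\alpha\ge q^{-1/2}$ and $\Lambda\le q^{1/2}$. Fix $\phi\in[1,2-\gamma-C\sqrt\alpha]$ and $A$ with $d_r(A)\le\phi$.

We may assume that $A$ and all values of $S_2A^{-1}S_1^T$ are invertible. Indeed, the sketches have full row rank and finitely many values, so such $A$ are dense. The set $\{d_r\le\phi\}$ is the closure of its interior, since raising all singular values strictly lowers $d_r$. The desired bound passes to limits because $d_{r'}$ is continuous. Define $B$ and $A'$ as above, and put $\Delta_i=S_i^TS_i-I$.

\medskip\noindent\emph{The matrix $B$ inherits the bound on $A$.}
Let $g(x)=x/(1+x)$ and $\varrho(Y)=\tr g(YY^T)$. Then $\varrho(Y)=\varrho(Y^T)$ and $\eta\,\Phi_A(\eta)=\varrho(\eta A^{-1})$. Since $g$ is concave, so is $\tr g$ on positive semidefinite matrices. Hence
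\[
\varrho(YS_i^T)\le\varrho(Y)+\tr(W_Y\Delta_i),\qquad W_Y=Y^Tg'(YY^T)Y .
\]
As $xg'(x)\le g(x)$, we have $0\preceq W_Y\preceq I$ and $\tr W_Y\le\varrho(Y)$. If $\eta\ge r$ and $\varrho(Y)\le3\eta$, Lemma~\ref{lem:sketch}(b) gives
\[
\p\big(\tr(W_Y\Delta_i)>\eta/q\big)\le7q^{-6}.
\]
Apply this to $Y=\eta A^{-1}$ with $S_1$, and then to $Y=\eta S_1A^{-T}$ with $S_2$. We find that $\Phi_B(\eta)\le\phi+2/q$ except with probability $14q^{-6}$. Take a union bound over the $O(q\log q)$ points of Lemma~\ref{lem:density}(b) with $\beta=1/q$. Then $d_r(B)\le\phi+C/q$ except with probability $C/q$. Since $Z$ is independent of $B$,
\begin{equation}\label{eq:core}
\p\big(d_{r'}(B+Z)>\phi+\gamma+C/q\big)\le\gamma+C/q .
\end{equation}

\medskip\noindent\emph{The matrices $F$ and $D$ have few large singular values.}
Put $\theta=rq^6$ and $\tau=\theta/\Lambda$. Then $r\le\sqrt\alpha\,\tau$ and $\tau\le N$. Write the matrix $W$ of \eqref{eq:WFD} as $\diag(W_1,W_2)$. Since $\cnt_A(s)\le\min(4(s+\tau),N)$,
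\[
\tr W_i=\tau\int_0^\infty\frac{\cnt_A(s)}{(s+\tau)^2}\,ds\le\tau\big(4\log(N/\tau)+1\big)\le\theta .
\]
Let $m_i=\rk_\alpha(W_i^{1/2}\Delta_iW_i^{1/2})$, so that $\rk_\alpha D=m_1+m_2$. By Lemma~\ref{lem:sketch}(a),
\[
\E m_i\le(2\theta^2/N'+\mu)/\alpha^2\le3rq^{-3}.
\]

Let $W_i'=S_iW_iS_i^T$. Its nonzero eigenvalues are those of $W_i+W_i^{1/2}\Delta_iW_i^{1/2}$, so at most $m_i$ of them exceed $2$. By Lemma~\ref{lem:sketch}(b), both $W_i'$ have trace at most $2\theta$ except with probability $C/q$. On that event, condition on the sketches and apply diffuseness to $W_i''=\frac12\min(W_i',2)$, where the minimum acts on eigenvalues. Thus
\[
m_3=\rk_{w\theta}\big((W_1'')^{1/2}Z(W_2'')^{1/2}\big)
\]
has conditional mean at most $100rq^{-4}$.

The matrices $W_1^{1/2}S_1^TZS_2W_2^{1/2}$ and $(W_1')^{1/2}Z(W_2')^{1/2}$ have the same nonzero singular values. The latter differs from $2(W_1'')^{1/2}Z(W_2'')^{1/2}$ by a matrix of rank at most $m_1+m_2$. Since $2w\theta\le\alpha\tau$, we get $\rk_\alpha F\le2(m_1+m_2+m_3)$.

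By Markov's inequality and $r'\ge r/q$, both $\rk_\alpha F$ and $\rk_\alpha D$ are at most $r'/q$ except with probability $C/q$. Since $1/q\le\sqrt\alpha$, the proposition follows from \eqref{eq:core} and Lemma~\ref{lem:transfer}.
\end{proof}

To use Proposition~\ref{prop:compress} recursively, we need a sum of low-rank steps to be diffuse. This follows from their sketches and their norms alone.

\begin{lemma}\label{lem:diffuse}
Let $Z=\sum_jS_{1j}^TZ_jS_{2j}$ have at most $16$ terms. Suppose that $S_{1j},S_{2j}$ are sketches with $N_j\le qr$ rows and tolerance at most $r$, and that $\|Z_j\|\le w_jN_j$ always. Then $Z$ is $(r,q,2\sum_jw_j)$-diffuse.
\end{lemma}

\begin{proof}
Let $W_1,W_2$ have trace at most $\theta=rq^6$. By Lemma~\ref{lem:sketch}(c), the expected number of singular values of $S_{ij}W_i^{1/2}$ above $\sqrt{2\theta/N_j}$ is at most $(2\theta+r)N_j^2/\theta^2\le3rq^{-4}$. So on average the $j$th term of $W_1^{1/2}ZW_2^{1/2}$ has at most $6rq^{-4}$ singular values above $2w_j\theta$. Now sum over $j$.
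\end{proof}

\subsection{The last few singular values}\label{sec:last}

When $r$ is very small we can afford $r^{O(1)}$ random bits. In the spirit of \cite{SS}, a perturbation of rank $O(r)$ then repairs the $O(r)$ singular values that are still uncontrolled.

We need Gaussians with finitely many values. By rounding quantiles, $O(\log(p/\delta))$ bits per entry give a $p\times p$ matrix $\widetilde G_p$ that can be coupled with $G$ so that
\[
\p\big(\|\widetilde G_p-\sqrt p\,G\|>\delta\big)\le\delta .
\]
By Theorem~\ref{thm:SST}, for every fixed $B$,
\begin{equation}\label{eq:discrete}
\p\big(s_p(B+\widetilde G_p)\le\eps\big)\le C(\eps+\delta).
\end{equation}

\begin{proposition}\label{prop:last}
Let $0<\delta<1/2$, and let $r\ge1/\delta$ and $n\ge Cr^3/\delta$ be powers of two. There is an explicit random $n\times n$ matrix $E_1$ with $\|E_1\|\le16n$, of cost $O(n)$, that uses $O(\log n)+r^{O(1)}$ bits and has the following property. If $\Phi_A(r)\le2$, then for all $\eps>0$,
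\[
\p\big(s_n(A+E_1)<\eps\big)\le C(\eps+\delta).
\]
\end{proposition}

\begin{proof}
Let $p=C_1r$ for a large integer constant $C_1$, and let $N'$ be the power of two in $[p^2/\delta,2p^2/\delta)$. Choose independently two $N'\times n$ sketches $S_1,S_2$ of tolerance $\delta$, two $N'\times p$ matrices $\Omega_1,\Omega_2$ of independent signs, and $Z=\widetilde G_p$. Put
\[
U=S_1^T\Omega_1/\sqrt p,\qquad V=S_2^T\Omega_2/\sqrt p,\qquad E_1=UZV^T .
\]
If $\|Z\|>4p$, or if some $\Omega_i$ has a singular value outside $[\sqrt{N'}/2,2\sqrt{N'}]$, set $E_1=0$ instead. This has probability $O(\delta)$, by the Gaussian norm bound and because $\E\|\Omega_i^T\Omega_i/N'-I\|_F^2\le\delta$. We exclude this event from now on. The bounds on the norm, the cost and the bits are immediate. As in Proposition~\ref{prop:compress}, we may assume that $A$ and all values of $V^TA^{-1}U$ are invertible.

Let $H$ be a fixed matrix with $n$ rows, $\|H\|\le1$ and $\|H\|_F^2\le p$. Apply Lemma~\ref{lem:sketch}(a),(b) with $W=HH^T$. Except with probability $O(\delta)$, we have $\|H^T(S_1^TS_1-I)H\|\le1/100$ and $\|S_1H\|_F^2\le\|H\|_F^2+1$. Lemma~\ref{lem:deviation} with $u=\sqrt r$ then shows that, except with probability $O(\delta)$,
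\begin{equation}\label{eq:embed}
\sup_{\|x\|\le1}\Big|\,\|U^THx\|-\|Hx\|\,\Big|\le\frac1{10}+\frac{C(\|H\|_F+\sqrt r)}{\sqrt p}.
\end{equation}
The same holds for $V$. Choose $C_1$ so that the right side is at most $1/2$ when $\|H\|_F^2\le4r$.

Let $A=\sum_is_iu_iv_i^T$ be a singular value decomposition. Let $P$ and $Q$ project onto the spans of the $u_i$ and of the $v_i$ with $s_i\le r$, and put $Y=\sum_{s_i>r}(r/s_i)v_iu_i^T$. Since $\Phi_A(r)\le2$, each of $P,Q,Y$ has squared Frobenius norm at most $4r$. Apply \eqref{eq:embed} for $V$ with $H=Q$ and $H=Y$. Then, given $V$, apply it for $U$ with $H=P$, $H=Y^T$ and $H=Y^TV/2$. Except with probability $O(\delta)$, for all $x$,
\[
\|V^TQx\|\ge\tfrac12\|Qx\|,\qquad\|U^TPx\|\ge\tfrac12\|Px\|,\qquad\|V^TY\|,\ \|YU\|,\ \|V^TYU\|\le C .
\]

Put $A'=A+UZV^T$ and $B=(V^TA^{-1}U)^{-1}$. By the Woodbury identity, if $B+Z$ is invertible then so is $A'$, and $V^TA'^{-1}U=(B+Z)^{-1}$.

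Suppose that $A'x=b$. Since $YA=r(I-Q)$,
\[
(I-Q)x=\frac{Yb-YUZV^Tx}r,\qquad\|Qx\|\le2\|V^Tx\|+2\|V^T(I-Q)x\| .
\]
As $\|Z\|\le4C_1r$, it follows that
\[
\|x\|\le\frac Cr\big(\|Yb\|+\|V^TYb\|\big)+C\|V^Tx\| .
\]
Hence $\|A'^{-1}\|\le C/r+C\|V^TA'^{-1}\|$. The same inequality for the transposed system, with right-hand sides $b=Vz$, gives $\|V^TA'^{-1}\|\le C/r+C\|V^TA'^{-1}U\|$. Altogether,
\[
\frac1{s_n(A')}\le\frac Cr+\frac C{s_p(B+Z)} .
\]
We may assume that $\eps$ is below a small constant. Then $s_n(A')<\eps$ implies $s_p(B+Z)\le C\eps$. Since $Z$ is independent of $B$, inequality \eqref{eq:discrete} completes the proof.
\end{proof}

\subsection{The recursion}\label{sec:recursion}

One more observation lets us assume that $n$ is a power of two.

\begin{lemma}\label{lem:corner}
Suppose that an $n\times n$ matrix $E$ with finitely many values satisfies \eqref{eq:main} for all $M,\sigma,\eps$. Let $P,Q\in\R^{n\times k}$ have orthonormal columns. Then for every $k\times k$ matrix $M_0$,
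\[
\p\big(s_k(M_0+\sigma P^TEQ)<\eps\sigma/n\big)\le C\eps+\delta .
\]
\end{lemma}

\begin{proof}
Extend $P$ and $Q$ to orthonormal bases. In these bases $P^TEQ$ is the block $E_{11}$ of $E$. Take $M=\diag(M_0,tI)$. Test $M+\sigma E$ on vectors $(x,y)$ with $y=-(tI+\sigma E_{22})^{-1}\sigma E_{21}x$. This gives
\[
\limsup_{t\to\infty}s_n(M+\sigma E)\le s_k(M_0+\sigma E_{11}).
\]
Apply \eqref{eq:main} with $t$ large enough for all values of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to prove \eqref{eq:main} with $C(\eps+\delta)$ on the right, for $\delta$ a sufficiently small negative power of two. Let $C_2$ be a large constant.

If $n<\delta^{-C_2}$, draw $\log_2(1/\delta)$ copies of $\widetilde G_n/4n$. Let $E$ be the first of norm at most one, or $0$ if there is none. Each copy is accepted with probability at least $1/2$, so \eqref{eq:discrete} gives the theorem.

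Assume now that $n\ge\delta^{-C_2}$. By Lemma~\ref{lem:corner} we may assume that $n$ is a power of two, at the price of a factor $2$ in $C$.

\medskip\noindent\emph{Construction.}
Let $\ell=\log((\log n)/\delta)$, and let $r_*$ be the least power of two that is at least $\ell^6/\delta^2$. Then $n\ge Cr_*^3/\delta$. For $i\ge0$ define
\[
q_i=(32^i/\delta)^8,\qquad Q_i=q_i^{16^i},\qquad r_0=n,\qquad r_{i+1}=r_i/Q_i .
\]
Phase $i$ is run if $r_i>r_*$. In that phase we define an $N\times N$ matrix $\mathcal T(N,r,q)$, for $q\in\{q_i,q_i^{16},q_i^{16^2},\dots,Q_i\}$, by the following recursion. All calls use independent bits.
\begin{enumerate}
\item If $r\le r_*$, return $0$. Otherwise put $N'=\min(N,q^{16}r)$ and $r'=\max(r/q,r_*)$.
\item If $q=q_i$, let $Z$ be the $N'\times N'$ matrix of Proposition~\ref{prop:leaf} with parameters $r,r',q$. Otherwise let
\[
Z=\sum_{j=0}^{15}\mathcal T\big(N',\ rq^{-j/16},\ q^{1/16}\big).
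\]
\item If $N'=N$, return $Z$. Otherwise return $S_1^TZS_2$, where $S_1,S_2$ are $N'\times N$ sketches of tolerance $rq^{-4}$.
\end{enumerate}
Let $E_0=\sum_i\mathcal T(n,r_i,Q_i)$.

The calls with $r>r_*$ in phase $i$ form a tree with at most $16^i$ leaves and $2\cdot16^i$ nodes. Call a node \emph{sketched} if $N'<N$. The children of a sketched node have $N'\le qr$, where $q,r$ are the parameters of the parent, so they are sketched too. Hence every unsketched node has $N=N'=n$.

We record some facts about the parameters. We have $16\log Q_{i-1}\le\log Q_i\le32\log Q_{i-1}$, so $n/r_i\le Q_i$. In particular no root is sketched, and $n/r\le Q_i^2$ throughout phase $i$. Phase $i\ge1$ is run only if $Q_{i-1}\le n$. So there are $O(\log\log n)$ phases, and over these phases
\begin{equation}\label{eq:params}
\log q_i=O(\ell),\qquad\sum_i\log Q_i=O(\log n).
\end{equation}

\medskip\noindent\emph{Norm.}
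At every node, $\|\mathcal T\|/N\le\|Z\|/N'$. By induction and Proposition~\ref{prop:leaf}(b), this ratio is at most the sum of $C\sqrt{r/N'}$ over the leaves below the node. A sketched leaf in phase $i$ contributes $Cq_i^{-8}$. An unsketched leaf contributes $C\sqrt{r/n}$, and the values of $r$ at different leaves are distinct powers of two. Therefore
\[
\|E_0\|\le Cn\Big(\sum_{j\ge0}2^{-j/2}+\sum_i16^iq_i^{-8}\Big)\le Cn .
\]

\medskip\noindent\emph{Error.}
Consider a sketched node in phase $i$, and put $w=q_i^{-1/2}$ and $\alpha=q_i^{-1/4}$. Its matrix $Z$ is $(r,q,w)$-diffuse. For a leaf this is Proposition~\ref{prop:leaf}(c). For any other node it follows from Lemma~\ref{lem:diffuse}, since the norm bounds above give $2\sum_jw_j\le C16^iq_i^{-8}\le w$.

Moreover, $16^i\le\delta q_i^{1/8}$ and $\log q_i\le8q_i^{1/8}$, so for small $\delta$,
\[
4\log(N/r)+1\le9\cdot16^i\log q_i\le q_i^{1/4}/2 .
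\]
Thus Proposition~\ref{prop:compress} applies at this node, and adds $Cq_i^{-1/8}=C\delta\,32^{-i}$ to the error.

By induction on the trees, $E_0$ is an $(n,r_*,\gamma)$-step, where $\gamma$ is the sum of these errors and of the errors in Proposition~\ref{prop:leaf}(a). The values of $r'$ at different leaves are distinct powers of two, all at least $r_*$. Hence
\[
\gamma\le C\sum_i16^i\Big(q_i^{-1/8}+\frac{\log^3q_i}{q_i}\Big)+\frac{C\ell^3}{\sqrt{r_*}}\le C\delta .
\]

\medskip\noindent\emph{Random bits.}
A leaf in phase $i$ uses $O(\ell^4\log q_i)$ bits, so all leaves of the phase use $O(\ell^4\log Q_i)$. A sketched node has a parent with parameter $q^{16}$, so it has $N/r\le q^{16\cdot17}$. Its sketches therefore use $O(\log q+\log\log n)=O(\ell\log q)$ bits. The values $\log q$ sum to at most $\log Q_i$ on each of the $i+1=O(\ell)$ levels of the tree. By \eqref{eq:params}, $E_0$ uses $O(\ell^4\log n)$ bits. Considering the cases $1/\delta\le\log n$ and $1/\delta>\log n$ shows that this is within the bound (ii).

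\medskip\noindent\emph{Cost.}
Charge each call's $O(N)$ operations to its parent. A phase then costs $O(n)$, plus $O(N')$ for each internal node, plus $N'q_i^{O(\log q_i)}$ for each leaf. The phases $i\le2$ cost $2^{O(\log^2(1/\delta))}n$.

In a phase $i\ge3$, there are $O(1)$ nodes of depth at most two. They are internal and cost $O(n)$. At all deeper nodes, $q^{16}\le Q_i^{1/256}\le Q_{i-1}^{1/2}$ and $r\le n/Q_{i-1}$. Thus $N'\le nQ_{i-1}^{-1/2}\le2^{-16^{i-1}}n$. Over all phases, these deeper nodes cost at most
\[
n\sum_{i\ge3}2^{-16^{i-1}}\,2^{O((i+\log(1/\delta))^2)}\le2^{O(\log^2(1/\delta))}\,n .
\]
Since there are $O(\log\log n)$ phases, the cost of $E_0$ is within the bound (iii).

\medskip\noindent\emph{Conclusion.}
Let $E_1$ be an independent matrix from Proposition~\ref{prop:last} with $r=r_*$. It has cost $O(n)$ and uses $O(\log n)+r_*^{O(1)}=O(\log n)+\delta^{-O(1)}$ bits. Put
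\[
E=\frac{E_0+E_1}{C_3n},
\]
with the constant $C_3$ chosen so that $\|E\|\le1$. Then (i)--(iii) hold.

Given $M$ and $\sigma$, let $A=C_3nM/\sigma$. By Lemma~\ref{lem:density}(a), $d_n(A)\le1$. Hence $d_{r_*}(A+E_0)\le2$ except with probability $C\delta$. Proposition~\ref{prop:last} gives
\[
\p\big(s_n(M+\sigma E)<\eps\sigma/n\big)=\p\big(s_n(A+E_0+E_1)<C_3\eps\big)\le C(\eps+\delta).\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:bits}
A logarithmic seed is necessary, and so is an additive term in \eqref{eq:main}. Suppose that $E$ uses $b$ bits, that $\|E\|\le1$, and that $M+\sigma E$ is singular with probability at most $\delta<1$ whenever $\|M\|\le\sigma$.

Let $E^{(1)},\dots,E^{(j)}$ be the values of $E$ at $j=\min(2^b,\lceil n/2\rceil)$ different seeds. Choose unit vectors $x_1,\dots,x_j$ in turn, with $x_i\perp x_l$ and $E^{(i)}x_i\perp E^{(l)}x_l$ for all $l<i$. This imposes $2(i-1)<n$ linear conditions on $x_i$. The matrix $M=-\sigma\sum_iE^{(i)}x_ix_i^T$ has norm at most $\sigma$, and $(M+\sigma E^{(i)})x_i=0$ for each $i$. So $j\le\delta2^b$, which forces $b\ge\log_2(n/2\delta)$.
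\end{remark}

\begin{remark}\label{rmk:scale}
The scale $\sigma/n$ cannot be improved by any amount of randomness. By \cite[Theorem 4.2]{DMMM}, if $n\ge8$ and $\Delta$ is independent of $G$ with $\|\Delta\|\le\sqrt n/2$, then $s_n(G+\Delta)\le1/\sqrt n$ with probability at least $c$. Average over $M=2\sigma G/\sqrt n$. For every random $E$ with $\|E\|\le1$, there is then a fixed $M$ with $\p(s_n(M+\sigma E)\le2\sigma/n)\ge c$.
\end{remark}

\section{Applications}\label{sec:apps}

\subsection{Low-rank perturbations}

Shah and Silwal observed that their theorem fails when the Gaussian entries of $U$ and $V$ are replaced by independent signs. A suitable discrete distribution with far fewer values does work. We state the result for factors of norm at most one.

\begin{corollary}\label{cor:lowrank}
Let $1\le k<n$ and $0<\eps\le1$. Let $U$ and $V$ consist of the first $k$ columns of two copies of the matrix in Theorem~\ref{thm:main}.
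\begin{enumerate}[(a)]
\item For every $P\in\R^{n\times k}$ with orthonormal columns, $\p(s_k(P^TU)<\eps/n)\le C\eps+\delta$.
\item For every real $n\times n$ matrix $M$ of rank $n-k$,
\[
\p\Big(s_n(M+UV^T)<\frac{\eps^2}{5n^2}\min\big(1,s_{n-k}(M)\big)\Big)\le2C\eps+2\delta .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma~\ref{lem:corner} with $M_0=0$. For (b), let $P,Q$ be orthonormal bases of $\ker M^T$ and $\ker M$, and put $a=s_k(P^TU)$ and $b=s_k(Q^TV)$. The Schur complement computation in the proof of \cite[Theorem 3.1]{SS} gives the deterministic inequality
\[
\frac1{s_n(M+UV^T)}\le\frac1{ab}+\frac1{s_{n-k}(M)}\Big(1+\frac{\|U\|}a\Big)\Big(1+\frac{\|V\|}b\Big).
\]
Now use $\|U\|,\|V\|\le1$ and apply (a) twice.
\end{proof}

Part (a) says that $U^T$ maps any given $k$-dimensional subspace onto $\R^k$ with condition number $O(n)$, with probability close to one. It is a numerically stable analogue of the lossless rank extractors of Gabizon and Raz \cite{GR}.

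\subsection{Linear systems}

A vector $x$ solves $Mx=b$ with \emph{backward error} $\eps$ if $(M+\Delta)x=b$ for some $\Delta$ with $\|\Delta\|\le\eps\|M\|$. Equivalently, $\|Mx-b\|\le\eps\|M\|\|x\|$. We consider algorithms that work in exact arithmetic and access $M$ through products with $M$ and $M^T$. Two facts are known in this model.

\begin{itemize}
\item If $M$ has condition number at most $\kappa$, a deterministic Krylov method reaches backward error $\eps$ with $O(\eps^{-1}\log\kappa)$ products \cite[Theorem 5.1]{DNR}.
\item A deterministic algorithm that reaches backward error $1/2$ on all $n\times n$ systems needs $\Omega(n)$ products \cite[Theorem 2.2]{DMMM}.
\end{itemize}

As in \cite{DNR,CDDR}, a random perturbation removes the dependence on $\kappa$.

\begin{theorem}\label{thm:systems}
Let $0<\eps\le1/2$. There is an algorithm that uses $O(\log n\,(\log\log n)^4)$ random bits and $O(\eps^{-1}\log(n/\eps))$ products, and that solves any real system with $M\ne0$ to backward error $\eps$ with probability at least $0.9$. The perturbation adds $O(n\log\log n)$ operations to each product.

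Conversely, an algorithm that uses $t\ge1$ products and succeeds with positive probability on every input needs at least $\log_2(n/t)-O(1)$ random bits.
\end{theorem}

\begin{proof}
Let $E,E'$ be independent matrices from Theorem~\ref{thm:main} with $\delta=1/100$. The vector $x_0=E'e_1$ has norm at most one. By Corollary~\ref{cor:lowrank}(a), with probability $0.98$ its inner product with a top right singular vector of $M$ has modulus at least $c/n$. For some $j=O(\log n)$, the number $\omega=\|(M^TM)^jx_0\|^{1/2j}$ then lies in $[\|M\|/2,\|M\|]$.

Given this, $A=M+(\eps\omega/3)E$ has condition number $O(n/\eps)$ with probability $0.98$. Run the Krylov method on $A$ with accuracy $\eps/3$. The backward error with respect to $M$ is at most $\eps/3+(\eps/3)(1+\eps/3)\le\eps$.

For the converse, suppose that the algorithm uses $s$ bits. Run it on all $2^s$ seeds, and return the output that minimizes $\|Mx-b\|/\|x\|$. This is a deterministic algorithm with $2^s(t+1)$ products, so $2^s(t+1)\ge cn$.
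\end{proof}

\section{Open problems}

Theorem~\ref{thm:main} leaves two gaps. The first is the factor $(\log\log n)^4$. Each of the $O(\log\log n)$ levels of our recursion spends about $\log n$ bits on sketches, so removing the factor entirely appears to need a new idea.

The second is the dependence on $\delta$. Our bounds are nearly optimal for constant $\delta$, but not for $\delta=n^{-c}$. Inverse polynomial failure probabilities would be needed for a union bound over polynomially many shifts of $M$, as in the study of pseudospectra \cite{SSZ}.

\begin{problem}
Is there an explicit random matrix $E$ with $\|E\|\le1$ that satisfies \eqref{eq:main}, uses $O(\log(n/\delta))$ random bits, and has cost $n\log^{O(1)}(n/\delta)$?
\end{problem}

\end{document}
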